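\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Derangements in cosets]{The proportion of derangements in a coset of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a nonabelian finite simple group and $x$ an automorphism of $S$. For every primitive action of $\langle S,x\rangle$ in which the coset $Sx$ contains a derangement, the proportion of derangements in $Sx$ is determined up to an absolute constant factor. It is bounded away from $0$ unless the point stabilizer is a subfield subgroup or belongs to one of thirteen explicit families. This settles when, and by how much, the Boston--Shalev theorem fails for cosets. In particular, the two examples found by Fulman and Guralnick for the inverse transpose automorphism are the only ones for that automorphism. The case $x=1$ gives a new proof of the Boston--Shalev theorem.
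\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a nonabelian finite simple group and let $x\in\Aut(S)$. Suppose that $A=\langle S,x\rangle$ acts faithfully and primitively on a set $\Omega$ with point stabilizer $H$. Let $\delta$ be the proportion of elements of $Sx$ which are derangements, that is, have no fixed point. Since $S$ is transitive, we may and do assume that $x\in H$.

For $x=1$, Boston et al.\ \cite{B} and Shalev conjectured that $\delta$ is bounded away from $0$. This was proved by \L uczak and Pyber \cite{LuP} for alternating groups and by Fulman and Guralnick \cite{FG1,FG3,FG4,FG5} for groups of Lie type. Many of the estimates in those papers also cover diagonal automorphisms. The application to curves over finite fields requires arbitrary cosets: by the Chebotarev theorem, $\delta$ is the limiting proportion of rational points omitted by a cover with geometric monodromy group $S$ and arithmetic monodromy group $A$. Guralnick and Wan \cite{GW} showed that either $\delta=0$ or $\delta\geq 1/|\Omega|$. The actions with $\delta=0$ are called exceptional and were classified by Guralnick, M\"uller and Saxl \cite{GMS}. For cosets in affine groups see \cite{P}.

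It can also happen that $\delta$ is positive but small. In \cite{FG2}, Fulman and Guralnick studied the coset of the inverse transpose automorphism of $GL(n,q)$ and found two families of actions in which $\delta\to0$ as $q\to\infty$. They announced a sequel giving a quantitative classification of such failures for all almost simple groups. To our knowledge no such classification has appeared. We give one here.

To state it we attach three numbers $e,d,q_0$ to a coset in a group of Lie type. Write $S=G/Z(G)$ with $G=X^F$, where $X$ is a simply connected simple algebraic group of rank $\ell$ in characteristic $p$ and $F$ is a Steinberg endomorphism. If $p=2$ we regard type $B_\ell$ as $C_\ell$. Let $\cA$ be the group generated by the bijective endomorphisms of $X$. There is a homomorphism $\lambda\mapsto|\lambda|$ from $\cA$ to the positive reals which takes the standard Frobenius map to $p$. Its kernel is the group of algebraic automorphisms, and the Steinberg endomorphisms are the $\lambda$ with $|\lambda|>1$. The automorphism $x$ extends to some $\sigma\in\cA$ commuting with $F$ \cite[\S2.5]{GLS}. The free abelian group $\Lambda$ on $F$ and $\sigma$ has a basis $F_0,\theta$ with $|F_0|>1$ and $|\theta|=1$. Thus
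\[ F=F_0^e\theta^b,\qquad e\geq1,\qquad \gcd(e,b)=1. \]
Let $d\in\{1,2,3\}$ be the order of $\theta$ modulo inner automorphisms of $X$. Put $q=|F|$ and $q_0=|F_0|$, except that $q_0=|F_0|^2$ if $F_0$ is of Suzuki or Ree type. Let $W$ be the Weyl group and $\gamma_0$ the symmetry of the root system induced by $F_0$.

For instance, the inverse transpose automorphism has $e=1$, $d=2$, $q_0=q$. A field automorphism of order $e$ of an untwisted group has $d=1$, $q_0=q^{1/e}$. A field automorphism of order $2e$ of a unitary group has $d=2$, $q_0=q^{1/e}$.

In each row of Table \ref{tab}, $H$ is the normalizer of the evident connected subgroup of $X$. We write $PSL^-=PSU$, and identify $PSU(4,q)$ with $P\Omega^-(6,q)$. Let $\eps$ be the proportion of $w\in\Pi$ with $w^e\neq1$. Put $\kappa=2$ in row 8 if $q$ is odd and $x$ interchanges the two $S$-orbits of nonsingular points, and put $\kappa=1$ otherwise. The notation $f\asymp g$ means that $f/g$ lies between two positive absolute constants.

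\begin{table}[ht]
\caption{}\label{tab}
\small
\begin{tabular}{rllcc}
\hline
 & $S$ & type of $H$ & $d$ & $\Pi$\\ \hline
1 & untwisted & normalizer of a split maximal torus & 1 & $W\gamma_0$\\
2 & $PSp(2m,q)$, $m\geq2$ & $Sp(2,q)\wr S_m$ & 1 & $S_m$\\
3 & $\Omega(2m+1,q)$, or $Sp(2m,q)$ with $p=2$ & $O^+(2m,q)$ & 1 & $S_2$\\
4 & $G_2(q)$ & $SL(3,q).2$ & 1 & $S_2$\\
5 & $F_4(q)$ & $D_4(q).S_3$ & 1 & $S_3$\\
6 & $PSL^\pm(2m+1,q)$ & $GL^\pm(1,q)\times GL^\pm(2m,q)$ & 2 & $1$\\
7 & $PSU(2m,q)$, $m\geq3$ & $GU(2,q)\wr S_m$ & 2 & $S_m$\\
8 & $P\Omega^-(2m,q)$, $m\geq3$ & $O^-(2,q)\times O^+(2m-2,q)$ & 2 & $S_2$\\
9 & ${}^2E_6(q)$ & $(D_4(q)\times(q+1)^2).S_3$ & 2 & $S_3$\\
10 & $P\Omega^+(8,q)$ & $(A_2(q)\times(q-1)^2).2$ & 3 & $S_2$\\
   & ${}^3D_4(q)$ & $(A_2(q)\times(q^2+q+1)).2$ & 3 & $S_2$\\
11 & $P\Omega^-(2m,q)$, $m\geq3$, $p\neq2$ & $O(2m-1,q)$ & 2 & $S_2$\\
12 & $PSL^\pm(2m,q)$, $\Omega^\pm(2m,q)$, $E_6^\pm(q)$, $p=2$ & $Sp(2m,q)$, $Sp(2m-2,q)$, $F_4(q)$ & 2 & $1$\\
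13 & $P\Omega^+(8,q)$, ${}^3D_4(q)$, $p=3$ & $G_2(q)$ & 3 & $1$\\ \hline
\end{tabular}
\end{table}

We call $H$ a \emph{subfield subgroup of degree $r$} if $H=C_A(F_1)$, where $F_1$ is a Steinberg endomorphism with $F_1^r=F$ and $r$ is prime. In that case $d_1$ denotes the invariant $d$ formed with $F_1$ in place of $F$.

\begin{theorem}\label{main}
Suppose that $\delta\neq0$.
\begin{enumerate}
\item If $(S,H,d)$ is in Table \ref{tab}, then $\delta\asymp\eps+q_0^{-\kappa}$.
\item Let $H$ be a subfield subgroup of degree $r$, where $r$ divides $e$. If $r=p\neq d_1$, then $\delta\asymp1/q_0$. If $r\neq p$ and $k$ is the order of $q_0$ modulo $r$, then
\[ \delta\asymp\min\Big\{1,\frac{\log(2+\ell/k)}{k}\Big\}, \]
except that $\delta=1/q_0$ if $S=PSL(2,q)$, $r=2$ and $4\mid e$.
\item In all other cases $\delta$ is bounded below by a positive absolute constant.
\end{enumerate}
\end{theorem}

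For automorphisms with no field part the answer is short.

\begin{cor}\label{graph}
Suppose that $e=1$ and $|S|$ is large. Then $\delta\asymp1/q$ in rows 6, 12 and 13, and $\delta$ is bounded away from $0$ in every other primitive action.
\end{cor}

The bound of Guralnick and Wan improves as follows.

\begin{cor}\label{degree}
There is an absolute constant $c>0$ such that $\delta=0$ or $\delta\geq c|\Omega|^{-1/3}$. The exponent $1/3$ is best possible.
\end{cor}

The starting point of the proof is that $\delta$ is comparable to the probability that an element of $H\cap Sx$ has a \emph{second} fixed point. In a classical group a second fixed point can usually be produced by altering the first inside a subspace of bounded dimension. Moreover, an element with a unique fixed point has its centralizer inside the stabilizer; this observation is basic in \cite{GMS}. These two remarks replace the class number estimates and generating functions of earlier proofs. For large $q_0$ we reduce to the Weyl group, as in \cite{FG1}, after applying Shintani descent. On subgroup structure we use the theorems of Aschbacher \cite{As}, Guralnick and Saxl \cite{GS}, and Larsen and Pink \cite{LP}. The Boston--Shalev theorem for groups of Lie type is not assumed.

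The paper is organized as follows. Section \ref{count} contains two counting lemmas and treats alternating groups. Section \ref{tori} discusses Shintani descent and tori, and Section \ref{local} shows that random elements of classical cosets have small invariant summands. Sections \ref{subfield} and \ref{table} estimate $\delta$ for subfield subgroups and for Table \ref{tab}. Sections \ref{bounded} and \ref{large} show that there are no further examples in bounded and in large rank. Section \ref{end} completes the proofs and gives some examples.

\section{Counting Fixed Points}\label{count}

Throughout, $c$ denotes a positive constant which may vary from line to line. All constants are absolute unless a dependence is indicated. Let $\fix(g)$ be the number of fixed points of $g$ on $\Omega$, and let $\nu$ be the proportion of $g\in Sx$ with $\fix(g)\neq1$.

\begin{lemma}\label{second}
We have $\delta\leq\nu\leq2\delta$. Moreover $\nu$ is the proportion of $h\in H\cap Sx$ with $\fix(h)\geq2$, and it is also the mean of $\fix(g)\,1_{\fix(g)\geq2}$ over $g\in Sx$.
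\end{lemma}

\begin{proof}
Let $f$ be a function on $Sx$ which is invariant under conjugation by $S$. Counting pairs consisting of an element and a point which it fixes shows that the mean of $f\cdot\fix$ on $Sx$ is the mean of $f$ on $H\cap Sx$. Taking $f=1$, we see that $\fix$ has mean $1$. So $\delta$ is the mean of $\max(\fix-1,0)$, which is at least the probability that $\fix\geq2$. For the other assertions take $f$ to be the indicator functions of $\fix=1$ and of $\fix\geq2$.
\end{proof}

Part (1) of the next lemma is the usual second moment bound; compare \cite{DFG}.

\begin{lemma}\label{moment}
Let $y$ be an automorphism of a finite group $K$ which normalizes a subgroup $P$. Cosets are taken in $K\rtimes\langle y\rangle$.
\begin{enumerate}
\item Suppose that $P$ has at most $R$ double cosets in $K$. If $\cE\subseteq Py$ has density $\eta$, then the union of its $K$-conjugates has density at least $\eta^2/R$ in $Ky$.
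\item Suppose that $P=U\rtimes L$, that $U_1\leq U$ is normal in $P$, and that $y$ normalizes $U$, $U_1$ and $L$. Suppose that $L$ has at most $R$ orbits on each of $U_1$ and $U/U_1$. If $\cE\subseteq Ly$ has density $\eta$, then the union of its $P$-conjugates has density at least $\eta^3/(32R^2)$ in $Py$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that the mean number of fixed points on a coset of a normal subgroup is at most the number of orbits of that subgroup.

(1) We may assume that $\cE$ is $P$-invariant. For $h\in Ky$, count the cosets $kP$ with $k^{-1}hk\in\cE$. This number has mean $\eta$ and mean square at most $R$. Apply the Cauchy--Schwarz inequality.

(2) For $h\in Ly$, both $|C_{U_1}(h)|$ and $|C_{U/U_1}(h)|$ have mean at most $R$. So both are at most $4R/\eta$ on a subset of $\cE$ of density at least $\eta/2$ in $Ly$. The $U$-conjugates of such an $h$ make up a proportion $1/|C_U(h)|\geq(\eta/4R)^2$ of $Uh$.
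\end{proof}

\begin{prop}\label{alt}
If $S=A_n$ and $n$ is large, then $\delta\geq c$.
\end{prop}

\begin{proof}
By \cite{LuP}, the proportion of elements of $S_n$ lying in a transitive subgroup other than $A_n$ or $S_n$ tends to $0$. So we may assume that $\Omega$ is the set of $k$-subsets, with $k<n/2$. With probability at least $1/4$, an element of $H\cap Sx$ fixes a point inside the given $k$-set and a point outside it. Exchanging these points gives a second fixed $k$-set. Now use Lemma \ref{second}.
\end{proof}

From now on $S$ is of Lie type, and $H_0$ denotes the preimage of $H\cap S$ in $G$.

\section{Shintani Descent and Tori}\label{tori}

We use Shintani descent in the symmetric form found in \cite{De,H}. A \emph{section} is a homomorphism $\rho:\Lambda\to X\rtimes\Lambda$ with $\rho(\lambda)\in X\lambda$ for all $\lambda$. Put $G_0=X^{F_0}$. By the Lang--Steinberg theorem, every section is conjugate to one with $\rho(F)=F$, and to one with $\rho(F_0)=F_0$. So the $X$-classes of sections correspond both to the $G$-classes in $G\sigma$ and to the $G_0$-classes in $G_0\theta$. In either coset the class of $\rho$ has density $1/|C_X(\rho)|$. Hence the two cosets define the same notion of a random section, and we write $\fix(\rho)$ for the number of fixed points of the corresponding element of $Sx$. In particular,
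\begin{equation}\label{trivial}
\delta=0\quad\text{or}\quad\delta\geq1/|G_0|.
\end{equation}
The same correspondence holds for any connected group on which $\Lambda$ acts in this way. When a section is under discussion, notation such as $X^\theta$ or $T^{F_0}$ refers to the action through $\rho$.

If $d>1$, we multiply $F_0$ by a power of $\theta$ to make it untwisted. Fix a maximal torus $T$ and a pinning, and let $\gamma$ be the graph automorphism congruent to $\theta$ modulo inner automorphisms. Thus $\gamma=1$ if $d=1$. Then $C=T^\gamma$ is a torus, $C_X(C)=T$ and $N_X(C)/T=W^\gamma$. An automorphism which stabilizes a Borel subgroup and a maximal torus of it is called quasi-semisimple. Its fixed points on $X$ form a connected reductive group. For these facts see \cite{St} and \cite[\S1]{DM1}. Put $\cW=W\gamma_0$ if $d=1$, and $\cW=W^\gamma$ if $d>1$.

A \emph{pair} is a section $\rho$ together with a conjugate of $C$ which is centralized by $\rho(\theta)$ and normalized by $\rho(F_0)$. We always conjugate so that this torus is $C$. Then $\rho(\theta)$ acts on the characters of $T$ as $\gamma$, and $\rho(F_0)$ acts as $|F_0|u$ for some $u\in\cW$, the \emph{type} of the pair. So $\rho(F)$ acts as $q\,u^e\gamma^b$. Once $\rho(F_0)$ is chosen, the possible $\rho(\theta)$ form a coset of $T^{F_0}$. A \emph{random pair} is obtained by choosing $u\in\cW$ uniformly, and then $\rho(\theta)$ uniformly in this coset.

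For $d=1$ the next lemma is well known \cite{Le,IKS}.

\begin{lemma}\label{integrate}
\begin{enumerate}
\item Let $f$ be a conjugation invariant function on pairs. For a random section, the expected sum of $f$ over all pairs containing it is the mean of $f$ on a random pair.
\item The class of the semisimple part of the automorphism $\rho(\theta)$ has the same distribution for a random section as for a random pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho(F_0)=F_0$. The $F_0$-stable conjugates of $C$ of type $u$ form one $G_0$-class, with normalizer of order $|T^{F_0}||C_{W^\gamma}(u)|$. Each is centralized by $|T^{F_0}|$ elements of $G_0\theta$. This proves (1).

For (2), factor out a central power of $\theta$, so that $X\langle\theta\rangle$ is an algebraic group. Fix a semisimple part $s$. The possible unipotent parts are the $F_0$-fixed unipotent elements of a coset of the connected reductive group $D=X^s$. Those which act quasi-semisimply on $D$ form a single $D^{F_0}$-class. Let $v$ be one of them and put $R=D^v$. By Steinberg's formula and its extension to cosets \cite[Proposition 4.1]{DM2}, the number of unipotent parts is $|D^{F_0}:R^{F_0}|\,|R^{F_0}|_p^2$. Only the conjugates of $sv$ lie in pairs. The pairs containing $sv$ correspond to the $F_0$-stable maximal tori of $R$, of which there are $|R^{F_0}|_p^2$ by \cite{St}. So there are as many pairs as elements with semisimple part $s$, and (2) follows from (1).
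\end{proof}

Let $J$ be a $\gamma$-orbit of roots and $\chi_J$ its sum. For any pair, $\rho(\theta)^{|J|}$ acts on the root subgroups $U_\alpha$, $\alpha\in J$, by a scalar $z_J$. Multiplying $\rho(\theta)$ by $t\in T$ multiplies $z_J$ by $\chi_J(t)$. Call the pair, and its section, \emph{regular} if all $z_J\neq1$. Then $X^\theta=C$, so the section lies in just one pair and $C_X(\rho)=C^{F_0}$.

For classical $X$ with $d\leq2$, the nonzero weights of $C$ on the natural module are $\pm\xi_1,\pm\xi_2,\dots$, or $\xi_1,\xi_2,\dots$ in type $A$ with $d=1$. We regard $u$ as a signed permutation of the $\xi_i$, with the usual notion of positive and negative cycles. We normalize roots to have length between $1$ and $2$. Part (2) below is an analog for cosets of a theorem of Guralnick and L\"ubeck \cite{GL}.

\begin{lemma}\label{regular}
\begin{enumerate}
\item A nonzero character of $C$ which is trivial on $C^{F_0}$ has length at least $c|F_0|$.
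\item A random section, or a random pair, is regular with probability $1-O(1/q_0)$.
\item Suppose that $F_0$ is not of Suzuki or Ree type. There is a function $\vartheta\geq0$ on $\cW$, of mean $O(1/q_0)$, with the following property. Let $T'$ be a $u$-stable torus which is the connected kernel of a set of at most two mutually orthogonal $\chi_J$. Let $\rho(\theta)$ be uniform in a coset of $T'^{F_0}$. Then with probability at least $1-\vartheta(u)$ we have $z_{J'}\neq1$ for all $J'$ such that $\chi_{J'}$ is nontrivial on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character lattice of $C$ or of $T'$ is an orthogonal projection of the weight lattice, and a bounded multiple of it lies in the weight lattice. So its nonzero vectors have length at least $c$. The characters trivial on the $F_0$-fixed points form the image of this lattice under $|F_0|u-1$. This proves (1). It also shows that in (3) the group $\chi_{J'}(T'^{F_0})$ has order at least $cq_0$. The probability that $z_{J'}=1$ is at most the reciprocal of this order, so (3) follows in bounded rank.

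In large rank, $\chi_{J'}|_C$ involves at most two of the $\xi_i$. Let $a$ be the length of the longest cycle of $u$ containing one of them. Up to a kernel of bounded order and a cokernel of order $O(q_0)$, the group $C^{F_0}$ is a product of cyclic groups, one for each cycle. The factor for the chosen cycle has order $q_0^a\pm1$. On it $\chi_{J'}$ is a bounded power of $t$ or of $t^{1\pm q_0^i}$ with $0<i<a$, so its kernel there has order $O(q_0^{a/2})$. Also $|T^{F_0}:T'^{F_0}|=O(q_0^2)$. Hence
\[ |\chi_{J'}(T'^{F_0})|\geq c\max(q_0,q_0^{a/2-3}). \]
Let $\vartheta(u)$ be the sum over $J'$ of the reciprocals of these bounds. The expected number of $J'$ with a given value of $a$ is $O(a)$, so $\vartheta$ has mean $O(1/q_0)$.

Taking $T'=T$ and using Lemma \ref{integrate}(1) gives (2), except in the Suzuki and Ree cases. There $u$ fixes no root up to sign. So the elements of $T^{F_0}$ killed by a root lie in an $F_0$-stable subgroup of codimension at least $2$ with boundedly many components. Their proportion is $O(|F_0|^{-2})=O(1/q_0)$.
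\end{proof}

\begin{lemma}\label{singular}
\begin{enumerate}
\item If $u$ fixes $J$ and $\ker\chi_J$ is connected, then $z_J$ is uniformly distributed in $\FF_{q_0}^*$.
\item If $X=SL(2)$, $p$ is odd and $\theta$ is not inner on $G_0$, then all sections are regular. In every other case, for a proportion at least $c$ of the $u\in\cW$, a pair of type $u$ fails to be regular with probability at least $c/q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $z_J\in\FF_{q_0}^*$ because $\rho(\theta)$ commutes with $\rho(F_0)$. By Lang's theorem $\chi_J$ maps $T^{F_0}$ onto $\FF_{q_0}^*$.

For $SL(2)$, (2) is clear. In the Suzuki and Ree cases take $u=\gamma_0$. Then $\rho(\theta)$ acts as a random element of $T^{F_0}$, on which a simple root takes at most $q_0-1$ values. In the remaining cases some $\gamma$-fixed root has connected kernel. A proportion at least $c$ of the $u$ fix a $W^\gamma$-conjugate of it, and (1) applies.
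\end{proof}

\section{Small Summands in Classical Groups}\label{local}

Let $K$ be one of $SL(V)$, $SU(V)$, $Sp(V)$, $\Omega(V)$, or its simply connected cover, where $V$ is a finite space of dimension $n$. Let $y$ be an automorphism of $K$ induced by a semisimilarity or, for $SL(V)$, possibly by a correlation. For $SL(V)$ we regard all subspaces as totally singular and read $\perp$ as $\oplus$. Correlations act on direct decompositions by taking annihilators.

Write $V=(E\oplus E')\perp V'$ with $E,E'$ totally singular of dimension $j$. We call $E\oplus E'$ \emph{hyperbolic}. Let $P=U\rtimes L$ be the parabolic subgroup stabilizing $E$ and $E\oplus V'$, where $L$ stabilizes $E$, $E'$ and $V'$. Let $K'\leq L$ be the group of the same kind as $K$ on $V'$. We choose $y$ within its coset so that it normalizes $P$ and $L$.

\begin{lemma}\label{levi}
Suppose that $j=1$ and $n\geq3$, or that $n\geq4j+4$. Let $h$ be random in $Ky$.
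\begin{enumerate}
\item With probability at least $c(j)$, $h$ is conjugate into $Ly$. It then stabilizes a decomposition $V=V''\perp V'$ with $V''$ hyperbolic of dimension $2j$.
\item Given $y'\in Ly$, $h$ is conjugate into $K'y'$ with probability at least $c(j,q_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_1$ be the subgroup of $U$ which is trivial on $E\oplus V'$ and on $V/E$. Its elements are maps $E'\to E$. The elements of $U/U_1$ are maps $V'\to E$, together with maps $E'\to V'$ in the linear case. By Witt's lemma, the numbers of $L$-orbits on these groups, and the number of double cosets of $P$, are bounded in terms of $j$. So Lemma \ref{moment} gives (1).

The group $L/K'$ consists of the $F$-fixed points of a connected group whose dimension is bounded in terms of $j$. By Shintani descent in that group, the $L$-conjugates of $K'y'$ have density at least $c(j,q_0)$ in $Ly$. So Lemma \ref{moment} also gives (2).
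\end{proof}

\begin{lemma}\label{cent}
Let $G$ be classical of sufficiently large rank, and let $g$ be random in $G\sigma$.
\begin{enumerate}
\item Let $2\leq j\leq11$. With probability at least $c(q_0)$, $C_G(g)$ contains a conjugate of the group $SL(j,q_0)$ which acts naturally on $E$, dually on $E'$ and trivially on $V'$.
\item Let $s$ be a prime. There is $j\in\{1,7,11\}$ with $j\neq s$ such that, with probability at least $c$, $C_G(g)$ contains a semisimple element of the following kind. Its eigenvalues other than $1$ are simple and are the $2j$ numbers $\zeta^{\pm q_0^i}$, $0\leq i<j$, where $\zeta\in\FF_{q_0^j}$ has order greater than $\max(4j+6,\,q_0^{j/2}+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ to be standard. The coset $G\sigma$ contains an element $y'$ which is a product of diagonal, field and graph automorphisms. The simple roots belonging to $SL(E)$ and $SL(E')$ are part of a basis of the weight lattice. So, after multiplying by an element of $T^F$, we may assume that they kill the diagonal factor of $y'$. Then $SL(j,q_0)$ commutes with $F$, $y'$ and $K'$, and (1) follows from Lemma \ref{levi}(2).

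If $q_0<100$, part (2) follows by taking a Singer cycle of $SL(j,q_0)$ with $j=7$ or $11$. If $q_0\geq100$, take $j=1$ and let $\zeta$ generate the squares in $\FF_{q_0}^*$. The element acting as $\zeta,\zeta^{-1},1$ on $E,E',V'$ commutes with $Ly'$, so Lemma \ref{levi}(1) applies.
\end{proof}

\section{Subfield Subgroups}\label{subfield}

In this section $H=C_A(F_1)$ with $F_1^r=F$. By Lang's theorem, the elements of $XF_1$ with $r$th power $F$ form a single $G$-class. The set $\Omega$ is the image of this class in $\cA$.

\begin{prop}\label{subprop}
Theorem \ref{main} holds for subfield subgroups if $q_0$ or $\ell$ is large enough.
\end{prop}

\begin{proof}
Let $\Lambda_1\supset\Lambda$ be the free abelian group on $F_1$ and $\sigma$.

\emph{Case 1: $r\nmid e$.} We show that $\nu\geq c$. Suppose that $\fix(\rho)=1$. Then $C_X(\rho)$ centralizes the fixed point, which is an element of $\cA$. Together with $\rho(\Lambda)$ this element generates a group containing some $\lambda$ with $|\lambda|=|F_0|^{1/r}$. So $\lambda$ centralizes $C_X(\rho)$ modulo $Z(X)$.

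If $\rho$ is regular, then $\lambda$ normalizes $C$. For a root $\alpha$, the character $\alpha\circ\lambda-\alpha$ of $C$ is nonzero, trivial on $C^{F_0}$, and of length $O(|F_0|^{1/2})$. For large $q_0$ this contradicts Lemma \ref{regular}(1), so $\nu\geq1-O(1/q_0)$.

If $\ell$ is large, it suffices to show that $C_X(\rho)$ contains no element as in Lemma \ref{cent}(2). Put $q_1=|\lambda|$. If there were such an element, then $\zeta^{q_1}=\zeta^{\pm q_0^i}$ for some $i$. So the order of $\zeta$ would divide both $q_1^{rj}-1$ and $q_1^a\pm1$, with $a$ prime to $r$. It would then be at most $q_1^j+1\leq q_0^{j/2}+1$, which is false.

\smallskip
From now on $r\mid e$. Then $\Lambda_1$ has a basis $F_0,\theta_1$ with $\theta_1^r=\theta$. We use two remarks.
\begin{itemize}
\item[(a)] If $\rho(F_0)=F_0$ and $\rho(\theta)$ has an $r$th root in $G_0\theta_1$, then $\rho$ extends to $\Lambda_1$, and $\rho(F_1)$ is a fixed point.
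\item[(b)] The set $H\cap Sx$ is a union of cosets of the image of $X^{F_1}$. We treat these one at a time, choosing $\sigma$ in the coset. A random element of the coset corresponds to a random section $\rho_1$ on $\Lambda_1$. If $C_X(\rho_1)$ contains an element $t\notin Z(X)$ of order $r$, then $t\rho_1(F_1)$ is a second fixed point.
\end{itemize}

\emph{Case 2: $r$ does not divide $p\,d_1|Z(G_0)|$.} The order of $\theta_1$ modulo inner automorphisms of $G_0$ is prime to $r$. Therefore the $r$th power map is a bijection between the elements of $G_0\theta_1$ and those of $G_0\theta$ which induce automorphisms of order prime to $r$. By (a), $\delta$ is at most the probability that the automorphism $\rho(\theta)$ has order divisible by $r$. By (b), $\nu$ is at least the same probability for $\rho_1(\theta_1)$. By Lemma \ref{integrate}(2), both probabilities equal the mean of $1-1/|C^{F_0}|_r$ over $u\in\cW$. Hence $\delta\asymp\eta$, where $\eta$ is the proportion of $u$ for which $r$ divides $|C^{F_0}|$.

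By hypothesis $\eta\neq0$. If $\ell$ is bounded, then $k$ is bounded and $\eta\asymp1$. If $\ell$ is large, then $|C^{F_0}|$ is a product of factors $q_0^a\pm1$, one for each cycle of $u$, divided by $q_0\pm1$ in type $A$ with $d=1$. For $k\leq2$, any $u$ with two positive $2$-cycles counts, so $\eta\asymp1$. For $k\geq3$, let $N$ be the number of cycles whose factor is divisible by $r$. The possible lengths of these cycles are the multiples of an integer between $k/2$ and $2k$. Thus the mean of $N$ is $\mu\asymp k^{-1}\log(2+\ell/k)$, and the mean of $N(N-1)$ is $O(\mu^2)$. So $\eta\asymp\min(1,\mu)$, as required.

\smallskip
In the remaining cases $r$ divides $q_0(q_0^2-1)$. Suppose that $q_0$ is bounded and $\ell$ is large. Then (b) and Lemma \ref{cent}(1), applied to $X^{F_1}$ with $j=3$, give $\nu\geq c$, which is the assertion. So let $q_0$ be large.

\emph{Case 3: $r=d_1$.} Here $d=1$ and $C=T$. Argue as in Case 1, taking $\lambda$ to be an outer algebraic automorphism and $\alpha$ a root which it moves. This gives $\nu\geq c$.

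\emph{Case 4: $r=p\neq d_1$.} If $\rho$ is regular, then $\rho(\theta)$ is semisimple and has a $p$th root as in Case 2. So $\delta=O(1/q_0)$. If $\rho_1$ is not regular, then either $\rho_1(\theta_1)$ is not semisimple, or its centralizer is reductive and not a torus. In both cases $p$ divides $|C_X(\rho_1)|$. Lemmas \ref{integrate}(1) and \ref{singular}(2) now give $\nu\geq c/q_0$, unless all sections are regular, in which case $\delta=0$.

\emph{Case 5: $r\neq d_1$ and $r$ divides $|Z(G_0)|$.} Here $q_0\equiv\pm1\pmod r$. With probability at least $c$, $\rho_1$ is regular and $u\alpha=\pm\alpha$, with the same sign, for some $\gamma$-fixed long root $\alpha$. If $\omega$ has order $r$, then $\alpha^\vee(\omega)\in C^{F_0}$. This element is noncentral unless $X=SL(2)$. So in all other types (b) gives $\nu\geq c$.

Finally let $X=SL(2)$, so that $r=2$ and $p$ and $b$ are odd. As $H\cap S=PGL(2,\sqrt q)$, we may assume that $\Lambda_1$ acts by field automorphisms. Let $\rho(F_0)=F_0$ and $\rho(\theta)=a\theta$, so that $\rho(F)=a^bF$. A fixed point has the form $z^bF_1$, where $z\in X$ satisfies $z^2=\pm a$ and $F_0(z)=\pm z$. Such an element has square $\rho(F)$ precisely when
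\[ z\,F_0^{e/2}(z)=a. \]
If $4\mid e$, this reads $z^2=a$. There is a solution unless $-a$ is a nontrivial unipotent element, so $\delta=1/q_0$ for every $q_0$. If $4\nmid e$, there is no solution when $a$ is a noncentral nonsquare in a maximal torus of order congruent to $2$ modulo $4$. So $\delta\geq c$.
\end{proof}

\section{The Actions in Table \ref{tab}}\label{table}

Suppose that $\Omega$ is the $G$-class of a connected $\Lambda$-stable subgroup $Y$ of $X$, and put $M=N_X(Y)$. The fixed points of a section $\rho$ are the conjugates $Y'$ of $Y$ which are normalized by $\rho(\Lambda)$ and have the \emph{right form}, meaning that $(Y',\rho(F))$ is $X$-conjugate to $(Y,F)$. A fixed point of a pair is called \emph{toral} if it contains $C$.

\begin{lemma}\label{move}
Let $Y$ be a fixed point of $\rho$, and let $D\leq M$ be a closed connected subgroup normalized by $\rho(\Lambda)$. If $\rho(\Lambda)$ stabilizes the coset $nD$, then $nYn^{-1}$ is a fixed point. In particular $n\in M$ if $\fix(\rho)=1$.
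\end{lemma}

\begin{proof}
Clearly $\rho(\Lambda)$ normalizes $nYn^{-1}$. By Lang's theorem we may choose $n$ to commute with $\rho(F)$, so the form is right.
\end{proof}

\begin{lemma}\label{toral}
Assume one of the following.
\begin{enumerate}
\item The rank is bounded, and $H_0\leq M_0\leq M$ for a $\Lambda$-stable closed subgroup $M_0$ defined by equations of bounded degree.
\item $X$ is classical, and $M$ is the stabilizer of a subspace, of a direct decomposition, or of a form up to scalars.
\end{enumerate}
If $q_0$ is large, $\rho$ is regular and $\fix(\rho)=1$, then the fixed point is toral. Hence $\nu+O(1/q_0)$ is at least the probability that a random pair does not have exactly one toral fixed point.
\end{lemma}

\begin{proof}
Conjugate so that $\rho(F)=F$ and the fixed point is $Y$. Then $C^{F_0}=C_X(\rho)\leq H_0$. In case (1), $C\cap M_0$ is $F_0$-stable, has boundedly many components and contains $C^{F_0}$. Counting points shows that it equals $C$.

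In case (2), Lemma \ref{regular}(1) shows that distinct weights of bounded length remain distinct on $C^{F_0}$. This settles subspaces and forms. Suppose that $C^{F_0}$ permutes the summands of a decomposition nontrivially. Then its characters on the natural module include a full coset of a nontrivial cyclic group $\langle\chi\rangle$. Lift the successive members of this coset to a periodic sequence of weights $\mu_i$ of $C$. Each $\mu_{i-1}-2\mu_i+\mu_{i+1}$ is trivial on $C^{F_0}$ and hence is zero. A periodic arithmetic progression is constant, which is a contradiction. So $C^{F_0}$, and therefore $C$, fixes each summand.

The last assertion follows from Lemmas \ref{integrate}(1) and \ref{regular}(2).
\end{proof}

In rows 1--10 we have $Y=\langle T,U_\alpha:\alpha\in\Psi\rangle$ up to conjugacy, with $F$ acting on the characters of $T$ as $q\gamma^b$. Here $\Psi$ is empty in row 1, and consists of the roots of one length in rows 2--5. It is the $\gamma$-stable subsystem $A_{2m-1}$ in row 6, and consists of the $\gamma$-fixed roots in rows 7--10. In rows 2--10, $W^\gamma$ maps onto $N_W(\Psi)/W(\Psi)=\Pi$. In rows 12 and 13, $Y$ is conjugate to $X^\gamma$.

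Rows 7, 8, 9 and 11 have \emph{untwisted analogs}, with the same description but with $b$ even. For these $e$ is odd, so $\eps\geq1/2$.

\begin{prop}\label{tabprop}
If $q_0$ is large, then Theorem \ref{main}(1) holds, and $\delta\geq c$ for the untwisted analogs.
\end{prop}

\begin{proof}
In rows 8 and 11, let $V_0$ be the plane on which $C$ acts trivially. Let $\mathrm{sgn}(u)$ be $1$ or $-1$ according as $u$ fixes or interchanges the two singular lines of $V_0$. Then $V_0$ has type $\mathrm{sgn}(u)^e(-1)^b$ over $\FF_q$.

\emph{Step 1: $\delta\leq\eps+O(1/q_0)$.} By Lemma \ref{regular}(2), it is enough to find a fixed point for all but a proportion $\eps$ of the pairs. We call the point found here canonical.

In rows 1--10, $\langle T,U_\alpha:\alpha\in\Psi\rangle$ is normalized by $\rho(\Lambda)$. By Lang's theorem it has the right form precisely when $u^e\in W(\Psi)$. This has probability $1-\eps$.

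In row 11 we may assume that $e$ is even. The base point is spanned by a vector of norm $1$. Lift $F_0$ and $\theta$ to the natural module so that they fix this vector. For any pair, $\rho(\theta)$ is then an improper isometry of $V_0$. It has eigenvectors $v_\pm$ with eigenvalues $\pm1$, which we take to be $\rho(F_0)$-fixed. The vector $v_+$ is fixed by $\rho(F)$. Its norm lies in $\FF_{q_0}$ and so is a square in $\FF_q$. Hence $\langle v_+\rangle$ is a fixed point.

In rows 12 and 13, after conjugation by $T$, $\rho(\theta)$ acts as $t\gamma$ with $t\in C$. Its unipotent part is $\gamma$, so $\rho(\Lambda)$ normalizes $X^\gamma$. Since $M=Y\times Z(X)$, the $G$-classes of $F$-stable conjugates of $Y$ correspond to the elements of $Z(X)/(F-1)Z(X)$. On this group $\theta$ fixes only the identity. So in these rows every conjugate normalized by $\rho(\Lambda)$ has the right form.

\emph{Step 2: $\nu\geq c\eps-O(1/q_0)$, also for the untwisted analogs.} We use Lemma \ref{toral}. In rows 6, 12 and 13 we have $\eps=0$. In rows 1--5 and 10, $\Psi$ is the only $\gamma$-stable subsystem in its $W$-class. So there is no toral fixed point unless $u^e\in W(\Psi)$.

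In row 7, a toral fixed point is a partition of the $2m$ weights into pairs, each preserved by $u^e\gamma^b$. This forces $u^{2e}=1$. If the image of $u$ in $S_m$ has a cycle whose length does not divide $e$, then this cycle is negative with probability $1/2$, and then $u^{2e}\neq1$.

In rows 8 and 11 we may assume that $e$ is odd. In row 8, if $u$ has no $1$-cycle, then $V_0$ is the only candidate for a toral fixed point. It has the wrong type if $\mathrm{sgn}(u)=-1$. In row 11 the candidates are the orthogonal lines $\langle v_\pm\rangle$. For one value of $\mathrm{sgn}(u)$ they are isometric over $\FF_q$, and then both or neither are fixed points.

In row 9 we may assume that $6\nmid e$. The subsystems $D_4$ correspond to the $45$ triples of weights with sum zero in a $27$-dimensional module. The longest element $w_0=-\gamma$ fixes exactly three weights, those trivial on $C$. They form the triple of $\Psi$. The $w_0$-stable triples are the $13$ triples which contain one of these weights. If $3\nmid e$, let $u$ permute the three weights cyclically. Then $\Psi$ is the only candidate and its form is wrong. If $e$ is odd, let $u=w_0^b$. Then $u^e\gamma^b=\pm1$, so all $13$ candidates have the same form and are all fixed.

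\emph{Step 3: $\nu\geq c/q_0$ when $\kappa=1$.} By Step 2 we may assume that $\eps$ is smaller than any given constant. We use the last formula for $\nu$ in Lemma \ref{second}.

In row 1, distinct pairs with the same section and with $u^e=1$ give distinct fixed points. If such a pair is not regular, then $C_X(\rho)$ does not normalize $T$, so $\fix(\rho)\geq2$. Now apply Lemmas \ref{integrate}(1) and \ref{singular}(2). In the exceptional case of the latter we would have $\eps=0$ and hence $\delta=0$.

In rows 2--10 let $J$ be a $\gamma$-orbit outside $\Psi$, and in rows 11--13 let $J$ be an orbit of length $d$. A proportion at least $c$ of the $u$ fix such a $J$. Except in rows 8 and 11 with $q$ odd, $\chi_J$ is a primitive weight, or twice one with $p=2$. So $z_J=1$ with probability at least $1/q_0$, by Lemma \ref{singular}(1).

In the two excepted cases $\rho(\theta)$ is a similarity over $\FF_{q_0}$, with multiplier $\mu$ say. Its eigenvalues are $\pm\sqrt\mu$ on $V_0$ and $t_i,\mu/t_i$ on the weight spaces for $\pm\xi_i$. Thus $\mu$ is a square if and only if some element of $Sx$ fixes a nonsingular point, that is, if and only if $\kappa=1$. If $u$ fixes $\xi_i$, then $t_i$ is uniform in $\FF_{q_0}^*$. We require $t_i=\sqrt\mu$, and specifically $t_i=1$ in row 11. Again $z_J=t_i^2/\mu=1$.

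By Lemma \ref{regular}(3), with probability at least $c/q_0$ a random pair has a canonical fixed point, satisfies this condition on $J$, and has $z_{J'}\neq1$ whenever $\chi_{J'}$ is not proportional to $\chi_J$. Then $X^\theta$ has semisimple rank one, so the section lies in $q_0^2$ pairs. By Lemma \ref{integrate}(1), these sections have probability at least $cq_0^{-3}$. It remains to check that each has at least $cq_0^2$ fixed points.

Outside rows 6, 12 and 13, the canonical point $Y'$ satisfies $(Y'\cap X^\theta)^\circ=C$. Its stabilizer in $C_X(\rho)$ therefore normalizes $C$, so its $C_X(\rho)$-orbit has length at least $q_0(q_0-1)/2$.

In row 6, $\rho(\theta)$ is given by a bilinear form over $\FF_{q_0}$. The condition $z_J=1$ says that this form has a symmetric orthogonal summand of dimension $3$. Each of the at least $q_0^2$ nonisotropic rational points of the summand gives an invariant point-hyperplane pair. These have the right form since $M$ is connected.

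In rows 12 and 13, the roots $\pm J$ generate $SL(2)^p$. This group is centralized by $t$, and $\gamma$ permutes its factors cyclically. For some $i$, $\rho(F_0)\gamma^i$ acts as the same Frobenius map on each factor. For each of the $q_0^2$ rational unipotent elements $v\in SL(2)$, the coset of $(1,v,\dots,v^{p-1})$ modulo the diagonal subgroup is fixed by $\rho(\Lambda)$. These cosets give distinct fixed points.

Steps 1--3 prove the proposition when $\kappa=1$.

\emph{Step 4: $\kappa=2$.} Now $\mu$ is a nonsquare, and by Step 2 we may assume that $e$ is even. If the generalized kernel of $\rho(\theta)^2-\mu$ has dimension $2$, then it is an invariant nondegenerate plane on which $\rho(\theta)$ is improper. It has minus type over $\FF_q$, so it is a fixed point. By Lemma \ref{integrate}(2), $\delta$ is therefore at most the probability that a random pair has $t_i^2=\mu$ for some $i$. If $\xi_i$ lies in a $1$-cycle, then $t_i^{q_0}\in\{t_i,\mu/t_i\}$, so this cannot happen. For a cycle of length $a\geq2$ it has probability $O(q_0^{-a})$. Hence $\delta=O(q_0^{-2})$.

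Conversely, if $\xi_i$ lies in a positive $2$-cycle, then $t_i$ is uniform in $\FF_{q_0^2}^*$ and we can require $t_i=\sqrt\mu$. Apply Lemma \ref{regular}(3) with $T'$ of codimension $2$. With probability at least $cq_0^{-2}$ we get a pair for which $X^\theta$ has type $A_1A_1$ and $(Y'\cap X^\theta)^\circ=C$. Its section lies in $q_0^4$ pairs and has at least $cq_0^4$ fixed points. As in Step 3, $\nu\geq cq_0^{-2}$.
\end{proof}

\section{Groups of Bounded Rank}\label{bounded}

In this section constants may depend on a bound for $\ell$.

\begin{prop}\label{bddprop}
Suppose that $\ell$ is bounded and $q_0$ is large. If $H$ is neither a subfield subgroup nor in Table \ref{tab}, then $\delta\geq c$.
\end{prop}

\begin{proof}
Assume that $H$ is not a subfield subgroup and that $\nu$ is small. By Lemmas \ref{integrate} and \ref{regular}, for every $u\in\cW$ there is a regular pair of type $u$ with exactly one fixed point.

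By \cite[Theorem 0.5]{LP}, the adjoint group $X_{ad}$ has a module of bounded dimension with the following property. Every finite subgroup either stabilizes a subspace which is not $X_{ad}$-invariant, or lies between $X_{ad}^{F'}$ and its simple derived group for some Steinberg endomorphism $F'$. Apply this to $H\cap S$. In the second case the centralizer of that simple group in $\cA$ is $\langle F'\rangle$ \cite[\S2.5]{GLS}. So $F$ is a power of $F'$ and $\sigma$ commutes with $F'$. By maximality $H$ is a subfield subgroup, contrary to assumption.

Thus $H_0$ lies in a proper closed subgroup defined by equations of bounded degree. The images of this subgroup under $\Lambda$ also have such equations, and so does their intersection $M_0$. Since $M_0$ contains a conjugate of $C^{F_0}$, it is infinite. Let $M$ be a maximal proper closed $\Lambda$-stable subgroup containing $M_0$, and put $Y=M^\circ$. Then $M=N_X(Y)$, and by the Borel--Tits theorem $Y$ is parabolic or reductive. The group $G$ normalizes no proper nontrivial connected $F$-stable subgroup. Indeed, such a subgroup would be reductive, and its $F$-fixed points would be a proper noncentral normal subgroup of $G$. So the maximality of $H$ gives $H_0=M^F$, and Lemmas \ref{move} and \ref{toral} apply. Whenever we choose a type $u$ below, we take a regular pair of that type with a unique fixed point, and rename that fixed point $Y$. Thus $C\leq Y$.

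\emph{Case 1: $d=1$.} Here $Y=\langle T,U_\alpha:\alpha\in\Psi\rangle$ for a proper $u$-stable set of roots $\Psi$. By Lemma \ref{move} with $D=T$, $\Psi$ is also stable under $C_W(u)$.

If $\gamma_0=1$, take $u=1$. Then $\Psi$ is $W$-stable and $T$ is split, which gives rows 1--5.

Suppose that $\gamma_0\neq1$. We claim that $\Psi$ is empty. In types $A$ and $E_6$ this follows by taking $u=-1$. In type ${}^2D_m$, taking $u=\gamma_0$ shows that $\Psi$ is empty or $D_{m-1}$. But a negative $m$-cycle stabilizes no conjugate of $D_{m-1}$. In types ${}^2B_2$, ${}^2G_2$, ${}^3D_4$, ${}^2F_4$, let $u$ be a twisted Coxeter element. Some power of $u$ is $-1$, and its orbits on roots all have length $8$, $12$, $12$, $24$ respectively \cite{Sp}. So $\Psi$ can be nonempty only in the last two types, and then its long roots form a system $A_3$. This spans a rational hyperplane invariant under $u$, respectively $u^2$. That is impossible, as this element has the irreducible characteristic polynomial $z^4-z^2+1$.

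So $Y=T$, and the elements $u^e$, $u\in\cW$, are all $W$-conjugate. If $S$ is untwisted, then $u=\gamma_0$ gives row 1. Otherwise $e$ is prime to the order $s\in\{2,3\}$ of $\gamma_0$. Now $\cW$ contains an $s$-element $u$ whose fixed space is smaller than that of $\gamma_0$. One can take $-1$ in types $A$ and $E_6$, three sign changes in type ${}^2D_m$, and a power of the twisted Coxeter element in the other types. Then $u^e$ is not conjugate to $\gamma_0^e$, a contradiction.

\emph{Case 2: $d>1$ and $Y$ has maximal rank.} Take $u=1$. Then $T=C_X(C)\leq Y$, and $F$ acts on its characters as $q\gamma^b$. By Lemma \ref{move}, the root set $\Psi$ of $Y$ is stable under $\langle W^\gamma,\gamma\rangle$. Two roots lie in the same orbit of this group when their restrictions to $C$ have the same length. So $\Psi$ is empty, or the set of $\gamma$-fixed roots, or $A_{2m-1}$ in $A_{2m}$. In type $A_{2m}$, if $\Psi$ is nonempty, then $M\leq GL(1)\times GL(2m)$ and we are in row 6 by maximality. In the other types a nonempty $\Psi$ gives rows 7--10 or an untwisted analog. The analogs are excluded by Proposition \ref{tabprop}.

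Suppose that $Y=T$. If $d\mid b$, then $d\nmid e$. For $u$ of order $d$ the torus $T$ then has the wrong form, which is a contradiction. If $d\nmid b$, then $H_0=N_X(T)^F$ maps into $W^\gamma$. So $H$ normalizes the group generated by $T$ and the $U_\alpha$ with $\alpha$ fixed by $\gamma$. This contradicts the maximality of $H$.

\emph{Case 3: $d>1$ and $Y$ does not have maximal rank.} Now $Y$ is reductive, with maximal torus $T_Y=C_Y(C)=Y\cap T$, and $T$ does not normalize $Y$. For a restricted root $\beta$, let $U_\beta$ be generated by the $U_\alpha$ for which $\alpha|_C$ is a positive multiple of $\beta$. Put $Y_\beta=(Y\cap U_\beta)^\circ$. The group $Y$ is generated by $T_Y$ and the $Y_\beta$, so some $Y_\beta$ is not normalized by $T$.

The abelianization of $U_\beta$ is a vector group $\prod_{\alpha\in J}U_\alpha$ on which $C$ acts by scalars. (The group $U_\beta$ is itself abelian, except in type $A_{2m}$, where it may be a maximal unipotent subgroup of $SL(3)$.) It follows that
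\begin{equation}\label{diag}
\text{for some $\beta$, the image of $Y_\beta$ in $\textstyle\prod_{\alpha\in J}U_\alpha$ is a proper nonzero $\theta$-stable subspace.}
\end{equation}
There are three possibilities.

(i) \emph{$p\neq d$, and $(X,d)\neq(D_m,2)$, where $A_3$ counts as $D_3$.} The group $B=(T/C)^\gamma$ has exponent $d$. Take $u=1$ if $d=2$, and take $u=\pm1\equiv q_0\pmod 3$ if $d=3$. Then $\rho(\Lambda)$ acts trivially on $B$. By Lemma \ref{move} with $D=C$, the preimage of $B$ lies in $M$.

This preimage acts on the $U_\alpha$, $\alpha\in J$, by distinct characters. To see this we may assume that $J$ consists of simple roots. If $d=2$, use $\alpha_1^\vee(-1)$, where $\alpha_1$ is a simple root, not fixed by $\gamma$, which is adjacent to exactly one member of $J$. If $d=3$ and $J=\{\alpha_1,\alpha_2,\alpha_3\}$, use $\alpha_2^\vee(\omega)\alpha_3^\vee(\omega^2)$ with $\omega$ of order $3$. So the subspace in \eqref{diag} is a product of some of the $U_\alpha$. This is impossible, as $\theta$ permutes them transitively.

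(ii) \emph{$p\neq d=2$ and $X=D_m$ with $m\geq3$.} Take $u=1$. In \eqref{diag} we have $\beta=\pm\xi_i$ and $U_\beta\cong V_0$, and $Y_\beta$ corresponds to a nonsingular line $\langle v\rangle$. By Lemma \ref{move} with $D=C$, $M$ contains the standard representatives of the reflections in the roots $\pm\xi_i\pm\xi_j$. These are trivial on $V_0$ and generate a group which is transitive on the $\pm\xi_i$. Hence $Y$ contains all short root subgroups of the group $B_{m-1}$ acting on $V_0^\perp\perp\langle v\rangle$. They generate that group, which is a maximal connected subgroup. So we are in row 11, its untwisted analog being excluded by Proposition \ref{tabprop}.

(iii) \emph{$p=d$.} Take $u=1$. We may assume that $\rho(\theta)$ acts as $t\gamma$ with $t\in C$. Then $\gamma$ normalizes $Y$, and Lemma \ref{move} gives $N_{X^\gamma}(C)\leq M$. This group induces $W^\gamma$.

Suppose that $X\neq A_{2m}$. Then $\langle W^\gamma,\gamma\rangle$ is irreducible on the rational characters of $T/C$, so $T_Y=C$. An automorphism of order $p$ which centralizes a maximal torus of a connected reductive group is trivial. So $Y\leq X^\gamma$. By \eqref{diag}, $Y$ contains a short root subgroup of $X^\gamma$, and hence all of them. An element of $M\cap T$ normalizes each of these, so its image in $X_{ad}$ commutes with $\gamma$. Therefore $M=Y\,N_{X^\gamma}(C)\,(M\cap T)$ normalizes $X^\gamma$. By maximality $Y=X^\gamma$, which gives rows 12 and 13.

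Finally let $X=A_{2m}$ and $p=2$. Suppose that $U_\beta$ is nonabelian. A root subgroup of $Y$ in $U_\beta$ has exponent $2$, so its image in $U_\alpha\times U_{\gamma\alpha}$ lies in one factor. Since $Y_\beta$ is $\theta$-stable, it is central in $U_\beta$ or equal to $U_\beta$. In the latter case its $W^\gamma$-conjugates would generate $X$. Hence $Y\leq GL(1)\times GL(2m)$. Since $Y$ is not a torus and $W^\gamma$ is transitive on the $\pm\xi_i$, the natural module has only one $Y$-invariant line and only one $Y$-invariant hyperplane. So $M\leq GL(1)\times GL(2m)$, contradicting its maximality.
\end{proof}

\section{Classical Groups of Large Rank}\label{large}

\begin{prop}\label{largeprop}
Suppose that $\ell$ is large and $H$ is not a subfield subgroup. Then $\delta\geq c$, unless $q_0$ is large and $(S,H,d)$ is in Table \ref{tab}.
\end{prop}

\begin{proof}
Let $V$ be the natural module, of dimension $n$. By Aschbacher's theorem \cite{As,KL}, $H$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$ or in the class $\mathcal S$ of almost simple irreducible subgroups.

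\emph{Step 1: subgroups excluded by centralizers.} If $\fix(g)=1$, then $C_G(g)$ is conjugate into $H_0$. So $\nu\geq c$ unless $H_0$ contains an element $t$ as in Lemma \ref{cent}(2). Note that $t-1$ has rank $2j\leq22$.

Suppose that $H\in\mathcal S$ and $V$ is not a fully deleted permutation module. By \cite[Theorem 7.1]{GS}, every eigenspace of a nonscalar element of $H_0$ has codimension at least $\sqrt n/2$. So there is no such $t$. The same bound holds in $\mathcal C_6$ and $\mathcal C_7$. Indeed, the bound $\sqrt n$ is clear in the normal subgroup of symplectic type, respectively in the base group, and the rest follows by taking a commutator. In $\mathcal C_4$, $t$ would have to be scalar on the smaller tensor factor, and then it could not have a simple eigenvalue.

For a deleted permutation module, and for $O(1,q)\wr S_n$, $t$ would be induced by a signed permutation whose cycles have length at most $2j+3$. This is impossible as $\zeta$ has order greater than $4j+6$.

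If $H\in\mathcal C_3$ is defined by a field extension of prime degree $s$, use this $s$ in Lemma \ref{cent}. Taking commutators with the scalars of the larger field shows that $t$ is linear over it. So the degree of the simple eigenvalue $\zeta$ over the smaller field is divisible by $s$. But this degree divides $j$.

\emph{Step 2: subgroups excluded by a second fixed point.} Let $h$ be random in $H\cap Sx$. In each of the following cases we show that $\fix(h)\geq2$ with probability at least $c$.

(i) \emph{$H$ is parabolic.} It is defined by deleting a set $I$ of at most two nodes from the Dynkin diagram of $X$. Let $I'$ be the set of neighbors of $I$, and let $Q\leq H_0$ be the parabolic subgroup defined by deleting $I\cup I'$. Each node of $I'$ is within distance one of an end of its component in the diagram of $H_0$. It follows that $Q$ has boundedly many double cosets in $H_0$. The parabolic subgroup defined by deleting $I'$ has a quotient of type $A_1$, $A_1A_1$ or $A_2$ on the nodes $I$, in which $Q$ maps onto a Borel subgroup. By Lemma \ref{moment}(2), a proportion at least $c$ of the elements of $Q\sigma$ also normalize an opposite Borel subgroup of this quotient. These elements fix two points of $\Omega$. Now apply Lemma \ref{moment}(1).

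(ii) \emph{$H$ stabilizes a decomposition $V=V_1\perp\dots\perp V_k$ with all $\dim V_i\geq3$.} Consider separately each coset of the product of the classical groups on the $V_i$. Suppose first that $h$ fixes every $V_i$. By Lemma \ref{levi}(1), with probability at least $c$ both $V_1$ and $V_2$ have invariant hyperbolic planes as summands. Exchange these planes. Suppose instead that $h$ has a cycle $V_1,\dots,V_a$ with $a\geq2$. Apply Lemma \ref{levi}(1) to $h^a$ on $V_1$. This gives decompositions $V_i=V_i''\perp V_i'$ which are permuted by $h$. Replace $V_i$ by $V_{i+1}''\perp V_i'$, with indices modulo $a$. In both cases we get a new invariant decomposition. It is the image of the old one under an isometry, which can be adjusted on a summand of dimension at least $3$ so as to come from $G$. The same argument works if $k=2$ and $V_1$ is itself a hyperbolic plane.

(iii) \emph{$V$ carries a form and $H$ stabilizes a pair $\{V_1,V_1^*\}$ of complementary totally singular subspaces.} Apply Lemma \ref{levi}(1) to $SL(V_1)$, obtaining $V_1=V''\oplus V'$ with $\dim V''=2$. Then $\{V''^*\oplus V',\,V''\oplus V'^*\}$ is a second fixed point.

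(iv) \emph{$X=SL(n)$, $p$ is odd, and $Y$ is symplectic or orthogonal.} Apply Lemma \ref{levi}(1) to this group with $j=2$. Let $D$ be the connected stabilizer in $Y$ of the resulting decomposition $V''\perp V'$. The element acting as $\sqrt{-1}$ on $V''$ and as $1$ on $V'$ lies in $X\setminus M$. Its coset is the nontrivial element of $Z(SL(V''))D/D$, so it is invariant. Lemma \ref{move} gives a second fixed point.

\smallskip
By the lists in \cite[Chapter 4]{KL}, it remains to consider the stabilizers of the following objects.
\begin{itemize}
\item[(A)] A decomposition of $V$ into summands of dimension $1$ or $2$.
\item[(B)] A nondegenerate $1$-space, an anisotropic plane, or (for $SL(V)$) a complementary point and hyperplane.
\item[(C)] For $p=2$: a nonsingular point of an orthogonal space, a quadratic form on a symplectic space, or an alternating form when $X=SL(n)$.
\end{itemize}

\emph{Step 3: bounded $q_0$.} In case (A), the group $SL(7,q_0)$ of Lemma \ref{cent}(1) cannot lie in $H_0$. Its orbits on the summands would have length at most $15$, and so would be trivial. But it has no nontrivial representation of dimension at most $2$.

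In cases (B) and (C), $H$ has a normal classical subgroup $K$ whose natural module $V_K$ has dimension at least $n-2$. There is an $H$-invariant $K$-orbit $\Delta$ in $\Omega$, not containing the base point, given as follows.
\begin{itemize}
\item For a nondegenerate subspace $V_1$: the graphs of the injective maps $V_1\to V_1^\perp$ with totally singular image.
\item For a point $\langle v\rangle$ and hyperplane $\ker\phi$: the pairs $(\langle v+w\rangle,\ker(\phi+\psi))$ with $w\in V_K$ and $\psi\in V_K^*$ nonzero and $\psi(w)=0$.
\item For a nonsingular point $\langle v\rangle$ with $p=2$: the points $\langle v+w\rangle$ with $w\in v^\perp$ nonzero and singular.
\item For a quadratic form $Q$: the forms $Q+(w,\cdot)^2$ with $w\neq0$ and $Q(w)=0$.
\item For an alternating form $f$: the forms $f+f(w_1,\cdot)\wedge f(w_2,\cdot)$, where $w_1,w_2$ span a totally isotropic plane of $V_K$.
\end{itemize}
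In the last case the new form has the same Pfaffian as $f$ and differs from $f$ by an operator $1+N$ with $N^2=0$. The graph automorphism attached to $f$ inverts this operator, and so fixes it. Thus the description is valid for unitary groups and for correlations.

In each case a point of $\Delta$ determines a parabolic subgroup $P$ of $K$ as in Section \ref{local}, with $j\leq2$, and the point is fixed by $UK'$. So every coset of $K$ in $H\cap Sx$ contains a set $K'y'$, as in Lemma \ref{levi}(2), which fixes this point. Hence $\nu\geq c(q_0)$.

\emph{Step 4: large $q_0$.} By Lemma \ref{toral} and Proposition \ref{tabprop}, it suffices to show the following: outside Table \ref{tab} and its untwisted analogs, a proportion at least $c$ of the types $u$ admit no toral fixed point. Each condition imposed on $u$ below holds with probability at least $c$.

Consider (A) with $X=SL(n)$. For summands of dimension $1$, the element $u^e\gamma^b$ must fix every weight space. If $S$ is unitary and $d=2$, then $b$ is odd, and this fails when $u$ has a positive $1$-cycle. If $S$ is unitary and $d=1$, or $S$ is linear and $d=2$, then $e$ is odd, and it fails when $u$ has a $2$-cycle. This leaves row 1. For summands of dimension $2$ and $d=1$, an element $u$ with exactly one $1$-cycle preserves no partition into pairs. For $d=2$ we have row 7 or its analog.

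For symplectic groups (A) is row 2. For orthogonal groups the summands are planes, by Step 1. A positive $1$-cycle excludes planes of minus type. If they have plus type, then $S$ is untwisted. Either $d=1$, which is row 1, or $e$ is odd and a $2$-cycle excludes a toral fixed point.

Consider (B) with $X=SL(n)$. A toral fixed point corresponds to a weight space fixed by $u$ and $\gamma$. There is none if $d=1$ and $u$ has no $1$-cycle, or if $d=2$ and $n$ is even. This leaves row 6.

For $1$-spaces in odd-dimensional orthogonal groups, and for quadratic forms, there is just one $T$-invariant object. It has plus type when $u$ has an even number of negative cycles. This leaves row 3.

For $1$-spaces in even-dimensional orthogonal groups, and for alternating forms, $Y$ does not have maximal rank. So there is no toral fixed point if $d=1$. If $d=2$, we have row 11, its analog, or row 12.

Finally, for anisotropic planes, let $u$ have no $1$-cycle. The only candidate is $V_0$, with $d=2$. If $S$ is untwisted and $\mathrm{sgn}(u)=1$, it has plus type. This leaves row 8.
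\end{proof}

\section{Proofs of the Main Results and Some Examples}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Finitely many groups $S$ can be ignored, and Proposition \ref{alt} treats the alternating groups. Propositions \ref{subprop}, \ref{tabprop} and \ref{largeprop} prove the theorem for all $q_0$ when $\ell$ exceeds an absolute constant. For the remaining ranks, Propositions \ref{subprop}, \ref{tabprop} and \ref{bddprop} prove it when $q_0$ is large. If both $\ell$ and $q_0$ are bounded, then $\delta\geq c$ by \eqref{trivial}. The quantities in the theorem are then also bounded below. For part (2), this is because $\delta\neq0$ forces $k$ to be bounded, by Case 2 of Proposition \ref{subprop}, whose argument holds for all $q_0$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graph}]
If $e=1$, then part (2) of the theorem does not arise, and $\eps\geq1/2$ whenever $\Pi\neq1$. The lower bounds in Sections \ref{subfield}--\ref{large} use the hypothesis $\delta\neq0$ only when $e>1$. So $\delta\neq0$ once $q$ or $\ell$ is large.
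\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
In Table \ref{tab} we may assume that $\eps<1/2$. Then $\Pi=1$ or $e$ is even, and the degrees of the actions satisfy $|\Omega|\geq cq_0^{4\kappa}$. For subfield subgroups with $r=p$ dividing $e$, we have $|\Omega|\geq cq_0^3$. For $r\neq p$ we have $k=O(\ell)$, so $\delta\geq c/\ell$, while $|\Omega|\geq2^\ell$. Sharpness is shown in Example 3 below.
\end{proof}

\noindent{\bf Example 1.} Let $S=PSL(n,q)$ with $n\geq3$, and let $x$ be the inverse transpose automorphism times any diagonal automorphism. There are exactly two families of primitive actions in which $\delta$ is not bounded away from $0$. One is the action on complementary points and hyperplanes for $n$ odd. The other is the action on alternating forms for $n$ and $q$ even. These are the two families of \cite{FG2}, and in both $\delta\asymp1/q$ uniformly in $n$.

\medskip
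\noindent{\bf Example 2.} Let $S=PSL(n,q_0^e)$ with $n\geq3$ act primitively on the decompositions of the natural module into lines, and let $x$ be a field automorphism of order $e$. Then $\delta$ is comparable to $1/q_0$ plus the proportion of permutations in $S_n$ whose order does not divide $e$.

\medskip
\noindent{\bf Example 3.} Let $q_0$ be even, let $S=SL(2,q_0^2)$ act on the cosets of $SL(2,q_0)$, and let $x$ be the field automorphism of order $2$. Then $|\Omega|=q_0^3+q_0$, and $\delta\asymp1/q_0$ by Case 4 of Proposition \ref{subprop}.

\end{document}
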